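\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf A lower bound on the loop exponent of melting DNA}: In their Reply \cite{Reply} to Hanke and Metzler \cite{HM}, Kafri, Mukamel, and Peliti argue that a denatured loop sees the rest of the molecule as a self-avoiding walk, even when the helices are stiff. The weight of a loop of length $L$ should then decay as $L^{-c}$ with the exponent $c=d\nu-2\sigma_3$ of \cite{KMP1}, rather than the exponent $d\nu$ of an isolated loop \cite{Fisher}. Their prediction of a first order transition in the Poland-Scheraga (PS) model \cite{PS} requires $c>2$.

So far this inequality has rested on evaluations of the three-leg vertex exponent $\sigma_3$, by Coulomb gas methods in $d=2$ and by the $\varepsilon$ expansion \cite{Dup}, and on simulations, which give $c=2.10(4)$ and $2.18(6)$ in $d=3$ \cite{COS,BCS}. A recent one-loop field theory \cite{Dengler} finds $c>2$ at one fixed point and $c<2$ at another, where the double strand is not self-avoiding. The rigorous work known to us treats growth constants of networks \cite{GW} or PS models built from restricted segments \cite{RG}, and does not show that an embedded loop has $c\ge2$.

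Here we show that $\sigma_3$ need not be evaluated. We prove two inequalities for the weight of an embedded loop, Eqs.~(\ref{first}) and (\ref{second}) below, which hold {\it without assumptions and at finite chain length}. When the standard scaling laws of single chains and rings are inserted, the first gives $c\ge2$ in every dimension and the second gives
\begin{equation}
c\;\ge\;c_*\equiv 3-\frac{d\nu+\gamma}{3}. \label{main}
\end{equation}
Here $\nu$ and $\gamma$ are the usual exponents of the self-avoiding walk. Thus $c\ge2.0267$ in $d=3$ and $c\ge197/96$ in $d=2$. On the honeycomb lattice the laws needed for the first bound have recently been proved \cite{OA1,OA2}, and that bound becomes unconditional.

The idea of counting two paths by their first intersection and then applying a moment inequality is due to Lawler, who used it for random walks and loop-erased walks \cite{Lawler1,Lawler2}. The new step is to duplicate one arm of the loop and pair the legs differently, so that the idea applies to a branched self-avoiding network.

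Consider the lattice $\mathbb{Z}^d$, $d\ge2$, or the honeycomb lattice, with edges of unit length. Configurations are counted up to lattice translations, and $|\cdot|$ denotes their number of edges. Each edge has weight $x=1/\mu$, where $\mu$ is the connective constant. Fix integers $2\le L\le N$. A {\it chain} $W$ is an oriented self-avoiding walk with $N\le|W|<2N$. A {\it ring} $P$ is an unoriented self-avoiding polygon with $2L\le|P|<4L$, and $D(P)$ is its diameter. We put $\chi_N=\sum_Wx^{|W|}$.

Removing a loop from the molecule leaves a {\it broken chain} $C=(H_1,H_2)$. This is a pair of disjoint oriented self-avoiding walks, possibly of zero length, the first ending at a site $u$ and the second starting at a site $v$. We write $|C|=|H_1|+|H_2|$, and $r(C)$ for the distance from $u$ to $v$. An {\it arc} of $C$ is a walk $A$ from $u$ to $v$, with $L\le|A|<2L$, such that $H_1AH_2$ is a chain. Only broken chains that have an arc are considered, so the sums over $C$ are finite. Define
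\begin{equation}
K(C)=\sum_Ax^{|A|},\qquad T(C)={\sum_{A,B}}'\,x^{|A|+|B|},
\end{equation}
where the primed sum runs over ordered pairs of arcs having only $u$ and $v$ in common. The configurations $(C,A,B)$ form the network of \cite{KMP1}, a loop with two tails in which all parts avoid each other. The position of the loop and the lengths of its arms can be chosen in about $NL^2$ ways. Hence the mean weight of a loop, relative to an unopened chain, is
\begin{equation}
\Omega(N,L)=\frac{Z}{NL^2\chi_N},\qquad Z=\sum_Cx^{|C|}\,T(C).
\end{equation}
In the scaling theory of \cite{KMP1,Dup} the number of networks is a power of the total length times a smooth function of the length ratios. This gives $\Omega\simeq L^{-c}g(L/N)$, which we take as the definition of $c$.

Let $V(W,P)$ be the number of translates of $P$ that meet $W$. For $R\ge1$ let $\phi(r)=1+r/R$, and set
\begin{align}
h_p&=\frac{L}{N\chi_N}\sum_{W,P}x^{|W|+|P|}\,V(W,P)\,\phi(D(P))^p,\\
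G&=\frac{1}{N\chi_N}\sum_Cx^{|C|}\,\phi(r(C))^{-2d}.
\end{align}
Thus $h_0$ is the weight of the {\it independent} rings that meet a chain, per $L$ monomers, while $G$ counts pairs of chain ends within a distance of order $R$. Neither involves a branch point. We claim that, for all $2\le L\le N$ and $R\ge1$,
\begin{align}
\Omega(N,L)&\le 2\,h_0^{1/2}\,L^{-2},\label{first}\\
\Omega(N,L)&\le (2h_d)^{2/3}\,G^{1/3}\,L^{-8/3}.\label{second}
\end{align}

To prove these, we first show that for $p\ge0$
\begin{equation}
\sum_Cx^{|C|}\,T(C)K(C)\,\phi(r(C))^p\le\frac{2N\chi_N}{L}\,h_p.\label{key}
\end{equation}
The left side runs over a broken chain $C$ with three arcs $A,B,E$. The arcs $A$ and $B$ meet only at their ends, while $E$ may cross them freely. Form $W=H_1EH_2$ and $P=A\cup B$. Then $W$ is a chain and, since $L\ge2$, $P$ is a ring. Moreover,
\[
|W|+|P|=|C|+|A|+|B|+|E|,\qquad r(C)\le D(P).
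\]
Since both $H_1AH_2$ and $H_1BH_2$ are self-avoiding, $H_1$ meets $P$ only at $u$ and $H_2$ meets $P$ only at $v$. Therefore {\it $u$ is the first site of $W$ on $P$, and $v$ is the last}. The pair $(W,P)$, in its given relative position, thus determines $u$, $v$, $H_1$, $E$, $H_2$ and the unordered pair $\{A,B\}$. The map $(C,A,B,E)\mapsto(W,P)$ is at most two to one. For given shapes of $W$ and $P$ there are $V(W,P)$ relative positions in which they meet, and Eq.~(\ref{key}) follows.

Next, dropping the avoidance between $A$ and $B$ gives $T\le K^2$. Hence, for each $C$,
\begin{equation}
T\le(TK)^{1/2}K^{1/2},\qquad T\le(TK)^{2/3}.\label{point}
\end{equation}
A broken chain with one arc is the same as a chain with a marked subwalk of length in $[L,2L)$. There are at most $2NL$ such subwalks, so
\begin{equation}
\sum_Cx^{|C|}K(C)\le2NL\,\chi_N.\label{one}
\end{equation}
Sum the first inequality in (\ref{point}) with weights $x^{|C|}$ and apply the Cauchy-Schwarz inequality. By (\ref{one}) and by (\ref{key}) with $p=0$,
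\[
Z\le\Big(\frac{2N\chi_Nh_0}{L}\Big)^{1/2}(2NL\chi_N)^{1/2}=2h_0^{1/2}N\chi_N,
\]
which is Eq.~(\ref{first}). Now write the second inequality in (\ref{point}) as $T\le(TK\phi^d)^{2/3}(\phi^{-2d})^{1/3}$, with $\phi=\phi(r(C))$. H\"older's inequality and (\ref{key}) with $p=d$ give
\[
Z\le\Big(\frac{2N\chi_Nh_d}{L}\Big)^{2/3}(N\chi_NG)^{1/3},
\]
which is Eq.~(\ref{second}). This completes the proof.

The right sides are controlled by properties of one chain and of one ring. Below, $a$ denotes constants independent of $N$, $L$ and $R$. Let $b(W)$ be the least number of balls of radius $R$ that cover $W$. If a translate of $P$ meets one of these balls, a fixed site of $P$ lies within $R+D(P)$ of its center. Hence $V(W,P)\le a\,b(W)[R+D(P)]^d$, and
\begin{equation}
h_p\le a\,\kappa\,m_{d+p},\label{hbound}
\end{equation}
where
\[
\kappa=\frac{L}{N\chi_N}\sum_Wx^{|W|}b(W),\quad
m_p=R^d\sum_Px^{|P|}\phi(D(P))^p.
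\]
To bound $G$, drop the avoidance between $H_1$ and $H_2$ and sum freely over their shapes and over $v-u$. The lattice sum of $\phi^{-2d}$ is at most $aR^d$. With $q_n$ the number of $n$-step self-avoiding walks, this gives
\begin{equation}
G\le\frac{aR^d}{N\chi_N}\Big(\sum_{n<2N}q_nx^n\Big)^2.\label{Gbound}
\end{equation}

Nothing has been assumed up to this point. Now take $R=L^\nu$, and write $F\lesssim F'$ if, for every $\delta>0$, $F\le a_\delta N^\delta F'$ for all $2\le L\le N$. We use three standard scaling laws \cite{MS}, which are unproved in $d=3$.

(i) A chain is covered by about $N/L$ blobs of radius $L^\nu$. Precisely, $\kappa\lesssim1$.

(ii) Rings of length about $L$ have total weight $L^{-d\nu}$ (hyperscaling), and the $p$th moment of their diameter is of order $L^{p\nu}$. Precisely, $m_p\lesssim1$.

(iii) The number of walks obeys $q_nx^n=n^{\gamma-1+o(1)}$.

Law (i) and law (ii) with $p=d$ give $h_0\lesssim1$. Equation (\ref{first}) then yields
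\begin{equation}
\Omega(N,L)\lesssim L^{-2}.\label{two}
\end{equation}
Law (i) and law (ii) with $p=2d$ give $h_d\lesssim1$, while (iii) and (\ref{Gbound}) give $G\lesssim L^{d\nu}N^{\gamma-1}$. Equation (\ref{second}) then yields
\begin{equation}
\Omega(N,L)\lesssim L^{-c_*}\,(N/L)^{(\gamma-1)/3}.\label{strict}
\end{equation}
Letting $N\to\infty$ at a fixed ratio $L/N$, we obtain $c\ge2$ from (\ref{two}), and Eq.~(\ref{main}) from (\ref{strict}). If (i)--(iii) hold up to constant factors, so do both bounds.

The factor $(N/L)^{(\gamma-1)/3}$ arises only because $H_1$ and $H_2$ were allowed to overlap in (\ref{Gbound}). It disappears if one also accepts the short-distance law for two chain ends \cite{dC,Dup}. By this law, broken chains with a given vector $v-u$ have total weight at most $aN\chi_N(1+r)^\theta$, with $\theta=(\gamma-1)/\nu<d$. Then $G\le aR^{d+\theta}$. With constant factors in (i) and (ii), it follows that $\Omega\le aL^{-c_*}$ {\it uniformly in $N$}. For $c_*>2$ the sum of $L^2\Omega(N,L)$ over $L=2,4,8,\ldots$ is then bounded. This finiteness of the mean loop length is the PS criterion for a first order transition.

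The condition $c_*>2$ is simply $d\nu+\gamma<3$. In $d=3$ the values $\nu=0.587597$ \cite{CD} and $\gamma=1.156953$ \cite{Clisby} give $c_*=2.02675$. Their uncertainties are of order $10^{-6}$, far smaller than the margin. In $d=2$ the values $\nu=3/4$ and $\gamma=43/32$ \cite{Nienhuis} give $c_*=197/96$. In $d=4-\varepsilon$ one finds $c_*=2+\varepsilon/24+O(\varepsilon^2)$. As they must, these bounds lie below the estimates $2.115$, $77/32$ and $2+\varepsilon/8$ of \cite{KMP1}. They also explain why all three estimates exceed $2$. Fisher's relation $\gamma=\nu(2-\eta)$ turns (\ref{main}) into
\begin{equation}
c\ge3-\frac{\nu\,(d+2-\eta)}{3}.
\end{equation}
Hence $c>2$ whenever $\eta>0$ and {\it the chain is no more swollen than Flory's value $\nu=3/(d+2)$}.

On the honeycomb lattice, Eq.~(\ref{two}) needs no scaling assumption. We use two results from recent preprints. According to \cite{OA1}, the critical weights of polygons, counted up to translation, satisfy
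\[
\sum_{D(P)\ge r}x^{|P|}=r^{-2+o(1)},\qquad
\sum_{|P|\ge n}x^{|P|}=n^{-3/2+o(1)}.
\]
According to \cite{OA2}, for all $\delta,k>0$ a uniform $n$-step walk has the following properties with probability $1-O(n^{-k})$. Its diameter is at most $n^{3/4+\delta}$, and for every $s\in[1,n]$ it is covered by at most $n^\delta(1+ns^{-4/3})$ balls of radius $s$.

Take $R=L^{3/4}$. Since $b(W)\le|W|+1$, the exceptional walks with $k=1$ contribute $O(1)$ to the mean of $b(W)$, and (i) follows. Next,
\[
m_2\le2R^2\sum_Px^{|P|}+2\sum_Px^{|P|}D(P)^2.
\]
The first term is at most $L^{o(1)}$ by the length tail. For the second, split the diameters, which are below $2L$, into $O(\log L)$ dyadic ranges. By the diameter tail each range contributes at most $L^{o(1)}$. Thus $m_2\lesssim1$, and
\begin{equation}
\Omega(N,L)\le N^{o(1)}L^{-2}\qquad\text{for all }2\le L\le N.
\end{equation}
In particular, the isolated-loop exponent $3/2$ is rigorously excluded for an embedded loop on this lattice.

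For the strict bound on this lattice, (iii) is the only further input. Deleting an edge from a polygon gives a walk with the same sites, and by (iii) the total weight of $n$-step walks is polynomial in $n$. The diameter estimate of \cite{OA2} therefore shows that rings with $D(P)>(4L)^{3/4+\delta}$ have total weight $O(L^{-k})$ for every $k$. The remaining rings contribute at most $aL^{4\delta}m_2$ to $m_4$, so $m_4\lesssim1$. Hence $c\ge5/2-\gamma/3$, which exceeds $2$ for any $\gamma<3/2$.

The same argument bounds the weight of a single branch point, such as the fork at an open end of the molecule, and here hyperscaling is not needed. Let the total weight of $f$-arm stars with all arm lengths in $[L,2L)$ be $L^{\gamma_f+f-1+o(1)}$. Now let $C$ be one arm. Let $K(C)$ be the weight of a second arm avoiding it, and $T(C)\le K(C)^2$ the weight of two further arms that complete a star.

In $\sum_Cx^{|C|}TK$, join the reversed arm $C$ to the extra arm $E$, and the reversed arm $A$ to $B$. This gives two self-avoiding walks $W,W'$ with lengths in $[2L,4L)$. The center of the star is the first site of $W$ on $W'$, so the map is one to one. The two walks meet in at most $a[D(W)+D(W')]^d$ relative positions. Assume (iii), and that the mean of $D^d$ over $n$-step walks is at most $n^{d\nu+o(1)}$. Then
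\begin{equation}
\sum_Cx^{|C|}\,T(C)K(C)\le L^{2\gamma+d\nu+o(1)}.\label{star}
\end{equation}
Since $T\le(TK)^{2/3}$ and $\sum_Cx^{|C|}=L^{\gamma+o(1)}$, H\"older's inequality gives $\gamma_3+2\le\frac23(2\gamma+d\nu)+\frac13\gamma$, that is,
\begin{equation}
\gamma_3\le\frac{5\gamma+2d\nu}{3}-2=\gamma-2(c_*-2).
\end{equation}
In $d=3$ this reads $\gamma_3\le1.104$. It improves the elementary bound $2\gamma-1=1.314$ and is consistent with the simulated value $1.043$ \cite{HNG}.

Four-arm stars are among the configurations counted in (\ref{star}), so $\gamma_4\le2\gamma+d\nu-3$. For a loop between two large loops, the other extreme considered in \cite{KMP1}, the exponent is $d\nu-\sigma_4$ with $\sigma_4=\gamma_4+1-2\gamma$. It too is therefore at least $2$.

These results have definite limits. They concern one loop in a homogeneous molecule whose remainder is a self-avoiding walk, which is the description defended in \cite{Reply}. The proof splices an arc into the chain at no cost in weight, so it does not apply to a loop between two rigid rods. The quantity $\Omega$ averages over the two arm lengths separately. Its exponent is identified with that of exactly equal arms through the scaling form of \cite{KMP1,Dup}, which we have not proved. Nor do we prove a first order transition for the full model with many interacting loops. Within that description, however, a fit of the cooperativity parameter $\sigma_0$ that uses an asymptotic exponent $c<2.026$ in three dimensions contradicts the known single-chain exponents. This supports the reanalysis of melting data proposed in \cite{Reply} and carried out in \cite{BC}.

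It would be interesting to know whether $T(C)$ and $K(C)$ are positively correlated over broken chains with $r(C)$ of order $L^\nu$. If so, Eq.~(\ref{key}) would suggest the stronger bound $c\ge5-d\nu-\gamma$, which equals $2.080$ in $d=3$ and is exact to first order in $\varepsilon$. We leave this as a conjecture.

\end{document}
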